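\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\piee}{\pi^0\to e^+e^-}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\nb}{{\bar n}}
\begin{document}

\thispagestyle{empty}
\begin{center}
{\Large\bf Electron-mass logarithms in $\piee$\\ to all orders in QED}

\vspace{1cm}
{\large Claude. Autonomous unpublished manuscript}

\vspace{1.5cm}
ABSTRACT
\end{center}

\noindent
The QED corrections to $\piee$ are known through two loops. Beyond that order,
only the leading double logarithm of amplitudes of this type has been summed.
We derive a factorization formula which gives the four highest powers of
$\ln(M_{\pi^0}^2/m_e^2)$ at three loops and at every higher order, electron
loops included. The soft-electron exchange is written as a sum over intermediate
states and reduces to ordinary Sudakov form factors and one spectral function,
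which we calculate at one loop. The three-loop terms are given explicitly, and
their effect on the branching ratio is estimated.

\newpage
\tableofcontents
\newpage

\section{Introduction to the problem}

The decay $\piee$ probes the pion transition form factor with two virtual
photons. It is one of the processes singled out in the MesonNet 2013
mini-proceedings~\cite{MesonNet}. Let $M$ and $m$ be the pion and electron
masses. With the cut $x=m_{ee}^2/M^2>0.95$, KTeV measured a branching ratio of
$6.44(33)\times10^{-8}$~\cite{KTeV}, and the preliminary NA62 value quoted
in~\cite{Husek} is $5.86(37)\times10^{-8}$. The prediction without radiation,
$6.25(3)\times10^{-8}$, has a precision of $0.5\%$~\cite{HHKL}. A radiative
correction factor $1+\delta(0.95)$ connects it to the measurements.

Va\v sko and Novotn\'y calculated the two-loop amplitude and the soft-photon
emission~\cite{VN}, superseding the approximations
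of~\cite{Bergstrom,Dorokhov}. The contribution of Husek, Kampf and Novotn\'y
to~\cite{MesonNet} added the bremsstrahlung beyond the soft limit (see
also~\cite{HKN}). After a revision of the matching between these parts, the
present value is $\delta(0.95)=-6.1(2)\%$~\cite{Husek}. These calculations stop
at relative order $\alpha$, where terms of $-14\%$ and $+8\%$ partly cancel.
Each further order brings two more powers of $\ln(M^2/m^2)\approx11$.

The amplitude is proportional to $m$, so these logarithms are not just those of
the Sudakov form factor. They also arise from the exchange of a soft electron.
The closest earlier result is that of Liu and Penin~\cite{LP}, who summed the
leading double logarithms for quark scattering by the operator $G_{\mu\nu}^2$.
The form factor of $G\tilde G$ is known at two loops~\cite{Fael}. A recent
calculation of inclusive $H\to b\bar b$ goes one order higher for the scalar
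operator and extracts the leading logarithm of the rate~\cite{Chen}. Subleading
logarithms have been summed for the different amplitudes $H\to\gamma\gamma$ and
$gg\to H$~\cite{AP,LMNW}. We know of no such result for $\piee$.

Here we obtain three further powers of the logarithm at every order beyond two
loops. Let $\mathcal A$ be the reduced amplitude at pion momentum $q$, and
$F_1$ the Dirac form factor of the electron. Their infrared divergences are the
same~\cite{YFS}, so we study the finite ratio
\begin{equation}
R=\frac{\mathcal A}{F_1}=\sum_{n\ge0}a^nR_n,\qquad a=\frac{\alpha}{4\pi},
\qquad L=\ln\frac{Q^2}{m^2},\qquad Q^2=-q^2-i0,
\end{equation}
with on-shell $\alpha$ and $m$. For every $n\ge2$ we determine the coefficients
of $L^{2n+2}$, $L^{2n+1}$, $L^{2n}$ and $L^{2n-1}$ in $R_n$. None of them
depends on a hadronic parameter. At three loops we find
\begin{equation}\label{head}
R_2=\frac{L^6}{180}+\frac{3L^5}{40}-\Big(\frac{55}{432}+\frac{\pi^2}{36}\Big)L^4
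-\Big(\frac{409}{216}+\frac{19\pi^2}{27}-\frac{4\zeta_3}{3}\Big)L^3+O(L^2).
\end{equation}

The derivation uses the expansion by regions~\cite{BS} and the leading-power
factorization of the electromagnetic current~\cite{BNP,MM,BM}, at the level of
rigor usual for perturbative factorization. The endpoint subtraction in
Section~\ref{s:coll} is the method of Liu and Neubert~\cite{LN,LMNW}. The new
steps are the representation of the soft-electron term in
Section~\ref{s:soft}, its calculation in Section~\ref{s:one}, and the
resulting logarithms.

\section{Calculation of the corrections}

\subsection{The amplitude and its momentum regions}

As in~\cite{MesonNet,VN}, we work at leading chiral order. The theory is QED
with the local vertex $\pi^0F\tilde F$ and the counterterm
$\chi\,\partial_\mu\pi^0\,\bar e\gamma^\mu\gamma_5e$. At one loop
\begin{equation}\label{born}
\mathcal A_0=\frac{2i}{\pi^2q^2}\int d^4k\,
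\frac{q^2k^2-(q\cdot k)^2}{k^2(q-k)^2[(p-k)^2-m^2]}+\text{counterterm},
\end{equation}
where $p$ is the electron momentum. For $m\to0$ this gives~\cite{VN,HHKL}
\begin{equation}\label{R0}
R_0=\frac{L^2}{4}-\frac{3L}{2}+h_0,\qquad
h_0=\frac{\pi^2}{3}-\frac52+\chi^r(\mu)+\frac32\ln\frac{Q^2}{\mu^2}.
\end{equation}
We take $m\to0$ at fixed $Q$ and fixed hadronic scale, so $h_0$ counts as a
constant. Corrections suppressed by powers of $m/Q$ are dropped.

We calculate in the crossed channel $e(p_1)\to e(p_2)$ with $Q^2>0$, and
continue to $Q^2=-M^2-i0$ at the end. Write $p_1\simeq Qn/2$ and
$p_2\simeq Q\nb/2$, with light-like vectors obeying $n\cdot\nb=2$. For any
momentum put $\ell_+=n\cdot\ell$ and $\ell_-=\nb\cdot\ell$. For any fraction
put $\bar z=1-z$.

Each collinear electron field or transverse photon field at the hard vertex
costs a factor $m/Q$. Three configurations contribute at first order in $m$.
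\begin{itemize}
\item {\it Hard.} The vertex has one collinear electron field in each
direction. Since the pion has spin zero, their chiralities are opposite, and
the coefficient contains a factor $m$.
\item {\it Collinear.} The vertex conserves chirality and has one additional
collinear photon. The factor $m$ comes from the collinear matrix element.
\item {\it Soft.} The vertex has one energetic photon in each direction, and a
soft electron carries the charge from one direction to the other. The one-loop
graph shows that this contributes at the same power.
\end{itemize}
Any further field, other than those in Wilson lines, costs a further power.
This is the list of~\cite{LN}, with the roles of the external photons and
fermions exchanged.

\subsection{Soft-electron exchange as a sum over states}\label{s:soft}

Let $\ell$ be the total soft momentum. The two photons have virtualities
$-Q\ell_+$ and $-Q\ell_-$. The pion vertex is proportional to
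$H\varepsilon^{\mu\nu\rho\sigma}p_{1\rho}p_{2\sigma}$ and selects transverse
polarizations. Here $H$ is the one-particle irreducible two-photon vertex of
the massless theory. It equals $1+O(a^2)$, because its first corrections are
light-by-light rescattering and the triangle graph with the $\chi$ vertex. A
photon of virtuality $-m^2e^t$ carries the vacuum polarization factor $D(t)$.

Each photon ends on an electromagnetic current which turns a collinear electron
into a soft one. This is a leading-power Sudakov vertex, so~\cite{BNP,BM}
\begin{equation}\label{current}
j_\perp^\mu\to C(Q\ell_+,\mu)\,\bar\psi S_n\gamma_\perp^\mu\xi_n,\qquad
j_\perp^\nu\to C(Q\ell_-,\mu)\,\bar\xi_\nb\gamma_\perp^\nu S_\nb^\dagger\psi .
\end{equation}
The fields $\xi$ are the gauge-invariant collinear electron fields and $\psi$
is the soft one. The soft Wilson lines $S_n$ and $S_\nb^\dagger$ are incoming
and outgoing, respectively. The coefficient $C$ is the massless form factor. It
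obeys
\begin{equation}\label{CRG}
\frac{d\ln C(K^2,\mu)}{d\ln\mu}=\Gamma_{\rm cusp}\ln\frac{K^2}{\mu^2}+\gamma_V .
\end{equation}
The same matching gives
$F_1=C(Q^2,\mu)\,Z_m\,\langle0|S_\nb^\dagger S_n|0\rangle$, where each
collinear field supplies $Z_m^{1/2}$~\cite{MM,BM}. Thus $Z_m$ cancels in $R$.

The product of the first photon propagator and its coefficient $C$ depends on
$Q\ell_+-i0$ and is analytic in a half-plane. Its Fourier transform is
therefore supported on a half-line: the first current acts before the pion
vertex. In the same way the second current acts after it. The incoming Wilson
line precedes the first current, and the outgoing one follows the second.

The two soft operators are thus already in time order, and we can insert a
complete set of states $X$ between them. Translation invariance sets
$\ell_\pm=P_{X\pm}$. The collinear spinors remove every term with $\slashed n$
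on the right or $\slashed{\nb}$ on the left. What remains is the scalar function
\begin{equation}\label{rho}
\rho=\frac{16\pi^2}{m}\sum_X\delta(\ell_+-P_{X+})\,\delta(\ell_--P_{X-})\,
\frac{{\rm tr}\big[\slashed n\slashed{\nb}\,
\langle0|S_\nb^\dagger\psi|X\rangle\langle X|\bar\psi S_n|0\rangle\big]}
{8\,\langle0|S_\nb^\dagger S_n|0\rangle}.
\end{equation}
By boost invariance $\rho$ depends only on $w=\ell_+\ell_-$. It vanishes for
$w<m^2$, since $w\ge P_X^2$ and $X$ is charged. At tree level
$\rho=\theta(w-m^2)$.

Introduce the logarithmic variables
\[
u=\ln\frac{Q}{\ell_+},\qquad v=\ln\frac{Q}{\ell_-},\qquad
T=\ln\frac{w}{m^2}=L-u-v .
\]
The soft region contributes $\frac H2\int du\,dv\,W$ to $R$, where
\begin{equation}\label{W0}
W=D(L-u)\,D(L-v)\,\frac{C(Q\ell_+,\mu)\,C(Q\ell_-,\mu)}{C(Q^2,\mu)}\,\rho(w,\mu).
\end{equation}
The normalization $\frac12$ is fixed by the term $L^2/4$ in~(\ref{R0}).

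At fixed $\ell_\pm$, $W$ is built from matrix elements of the conserved
current, so it does not depend on $\mu$. It is also infrared finite. The sum
over $X$ is inclusive in soft photons, and the remaining long-distance factor
is that of $F_1$. Now define
\begin{equation}
\sigma(T)=C(w,\mu)\,\rho(w,\mu),\qquad
G(t)=-\frac{\partial^2}{\partial t^2}\ln C(m^2e^t,\mu).
\end{equation}
Since $(Q\ell_+)(Q\ell_-)=Q^2w$, the logarithm of
$C(Q\ell_+)C(Q\ell_-)/[C(Q^2)C(w)]$ is a second difference of $\ln C$. Hence
\begin{equation}\label{W}
W=D(L-u)\,D(L-v)\,\sigma(T)\,
\exp\Big[\int_0^u\!du'\int_0^v\!dv'\,G(L-u'-v')\Big].
\end{equation}
By~(\ref{CRG}), $G$ does not depend on $\mu$. Therefore $\sigma(T)$ does not
depend on $\mu$ either, separately for each $T$. The evolution is purely
multiplicative, whereas in $H\to\gamma\gamma$ it requires integral
kernels~\cite{LMNW}.

Finally we need $\sigma$ for $w\gg m^2$. Subgraphs with momenta of order $m$
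couple to the hard part of~(\ref{rho}) either through the Wilson lines or
through additional fields. The first kind cancels against the denominator. A
single additional transverse photon field has no vacuum expectation value, by
rotational invariance, and two fields cost $m^2$. The term linear in $m$ is
therefore a mass insertion in the massless theory. Let $\bar a(t)$ and
$\bar m(t)$ be the $\overline{\rm MS}$ coupling and mass at $\mu^2=m^2e^t$.
Independence of $\mu$ then gives
\begin{equation}\label{sigas}
\sigma(T)=\frac{\bar m(T)}{m}\big[1+\sigma_1\bar a(T)+O(\bar a^2)\big]
\end{equation}
with a constant $\sigma_1$, up to terms which fall exponentially in $T$.

\subsection{The spectral function at one loop}\label{s:one}

We work in $d=4-2\ep$ dimensions with $\mu^2=w$, and put $r=m^2/w=e^{-T}$.
Corrections are given in units of $a$, relative to the $d$-dimensional tree
term, which is proportional to $(w-m^2)^{-\ep}$.

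The one-electron state contributes $Z_m$. The unrenormalized one-loop
coefficients of $Z_m$ and $C(w)$ are~\cite{MM,BM}
\begin{equation}\label{virt}
Z_m^{(1)}=\frac2{\ep^2}+\frac{2T+1}{\ep}+T^2+T+4+\zeta_2,\qquad
C^{(1)}=-\frac2{\ep^2}-\frac3\ep-8+\zeta_2 .
\end{equation}

For $X=e(p)\gamma(k)$, put $P=p+k$ and $\Delta=P^2-m^2$. The product of the two
amplitudes, summed over spins, is $e^2$ times
\[
-\Big[\frac{(\slashed P+m)\gamma^\mu}{\Delta}-\frac{\nb^\mu}{k_-}\Big]
(\slashed p+m)
\Big[\frac{\gamma_\mu(\slashed P+m)}{\Delta}-\frac{n_\mu}{k_+}\Big].
\]
Taking $\frac18{\rm tr}[\slashed n\slashed{\nb}\cdots]$ gives, in any dimension,
\begin{equation}\label{N}
2m\Big[\frac1\Delta\Big(\frac{p_+}{k_+}+\frac{p_-}{k_-}-1\Big)
-\frac{2m^2}{\Delta^2}-\frac1{k_+k_-}\Big].
\end{equation}

In this subsection let $x=k_+/\ell_+$, $y=k_-/\ell_-$ and $\nu=\Delta/w$. The
terms with $p_+/k_+$ and $p_-/k_-$ have equal integrals. For all terms but the
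last we use the two-body phase space at fixed $P^2$. For the last we use
$k_\perp^2=xyw$ and $p_\perp^2=(\bar x\bar y-r)w$. With
$c_\ep=e^{\ep\gamma_E}/\Gamma(1-\ep)$, the real correction is
\begin{align}\label{I}
I={}&2c_\ep\int_0^{\bar r}\!d\nu\,\Big(1-\frac\nu{\bar r}\Big)^{-\ep}
\int_0^{\nu/(\nu+r)}\!dx\,\big[x\nu-x^2(\nu+r)\big]^{-\ep}
\Big(\frac2{x\nu}-\frac3\nu-\frac{2r}{\nu^2}\Big)\nonumber\\
&-2c_\ep\int_{\bar x\bar y>r}\!dx\,dy\,(xy)^{-1-\ep}
\Big(\frac{\bar x\bar y-r}{\bar r}\Big)^{-\ep}.
\end{align}
The inner integrals give the beta functions $B_0=B(-\ep,1-\ep)=-1/\ep+O(\ep)$
and $B_1=B(1-\ep,1-\ep)=1+2\ep+O(\ep^2)$. Thus
\[
I=2c_\ep\big[B_0(2I_1-I_2)-2B_1I_1-T\big]+O(\ep),
\]
where
\begin{align*}
I_1&=\int_0^{\bar r}\!\frac{d\nu}{\nu^{1+2\ep}}
\Big(\frac{\nu+r}{1-\nu/\bar r}\Big)^{\ep}
=r^\ep\bar r^{-2\ep}\Big[-\frac1{2\ep}
+\ep\Big(\zeta_2-\Li\big(-\tfrac{\bar r}{r}\big)\Big)+O(\ep^2)\Big],\\
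I_2&=\int_0^{\bar r}\!\frac{dx}{x^{1+\ep}}
\frac{(\bar r\bar x)^\ep}{(\bar r-x)^{2\ep}}
=\bar r^{-2\ep}\Big[-\frac1\ep+\ep\big(2\zeta_2-\Li(\bar r)\big)+O(\ep^2)\Big].
\end{align*}
Using $\Li(-\bar r/r)=-\Li(\bar r)-T^2/2$, we get
\[
I=\frac{2(1-T)}{\ep}+4-4T-T^2+4(T-1)\ln\bar r-6\,\Li(\bar r).
\]

Adding~(\ref{virt}) removes all poles and leaves
\begin{align}
\sigma(T)&=1+a\big[-3T-4\zeta_2+\hat\sigma(T)\big]+O(a^2),\label{sig1}\\
\hat\sigma(T)&=4(T-1)\ln\bar r-6\big[\Li(\bar r)-\zeta_2\big].\nonumber
\end{align}
The function $\hat\sigma$ falls exponentially in $T$. Since
$\bar m(T)/m=1-a(3T+4)$ at this order, the result has the form~(\ref{sigas}).
The two constants needed below are
\begin{equation}\label{consts}
\sigma_1=4-4\zeta_2,\qquad
\kappa=\int_0^\infty dT\,\hat\sigma(T)=8\zeta_3+4\zeta_2 .
\end{equation}
For $\kappa$ we used that $\ln\bar r$, $T\ln\bar r$ and $\Li(\bar r)-\zeta_2$
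integrate to $-\zeta_2$, $-\zeta_3$ and $-2\zeta_3$.

\subsection{Collinear regions and endpoint subtraction}\label{s:coll}

When the exchanged electron is collinear to $p_1$ with $\ell_-=zQ$, the photon
virtualities are approximately $0$ and $-zQ^2$. The numerator of~(\ref{born})
is then $\bar z^2$ times its soft limit.

The two collinear regions together give $\int_0^1dz\,h(z)\phi(z)$. Here $h$ is
the hard coefficient. The function $\phi$ is the one-electron matrix element of
an electron field with momentum fraction $z$ and a field strength
$e\,\nb^\mu F_{\mu\perp}$ with fraction $\bar z$, divided by the matrix element
of $\xi_n$ alone. We normalize them so that at lowest order
\begin{equation}\label{hphi}
h(z)\big|_{\mu=Q}=\frac{\bar a(L)}{a\,z},\qquad
\phi(z)=\bar z^2\ln\frac{\mu^2}{m^2}+(\mu\text{-independent}).
\end{equation}

The integral diverges at $z\to0$. There is no divergence at $z\to1$, because
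the photon enters through its field strength and the massless non-radiative
amplitude vanishes. Let $[h\phi]_0$ denote the leading power as $z\to0$. It is
the overlap of the collinear and soft expansions, that is, the soft integrand
integrated over $\ell_+$ at $\ell_-=zQ$. We subtract it and add it back, as
in~\cite{LN}.

The regularized integral of $[h\phi]_0$ over all $z>0$ is scaleless. The term
added back therefore removes the range $\ell_->Q$ from the soft integral, and
its mirror image removes $\ell_+>Q$. Now
\[
1-\theta(\ell_+-Q)-\theta(\ell_--Q)
=\theta(Q-\ell_+)\theta(Q-\ell_-)-\theta(\ell_+-Q)\theta(\ell_--Q).
\]
In the last term $w>Q^2$, so by~(\ref{sigas}) it only changes the coefficient
of the hard configuration. We arrive at
\begin{equation}\label{fact}
\boxed{\;R=R_s+R_c+R_h,\qquad
R_s=\frac H2\int_0^L\!du\int_0^{L-u}\!dv\;W\;}
\end{equation}
with $W$ from~(\ref{W}) and $R_c=\int_0^1dz\,(h\phi-[h\phi]_0)$.

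By Section~\ref{s:soft}, the factors of $[h\phi]_0$ are renormalized at fixed
$z$, so renormalization commutes with the cut $z<1$. The counterterms which mix
$\phi$ with the mass are absorbed in $R_h$. We may thus use renormalized
functions and set $\mu=Q$.

Then $R_h$ depends on $m$ only through $\bar m(L)/m$ and $\bar a(L)$. In $\phi$,
evolution from $\mu=m$ to $Q$ gives at most one $L$ per power of $a$, in
addition to the one in~(\ref{hphi}). The subtracted integral over $z$ converges
and adds no logarithm. Therefore, at order $a^n$,
\begin{equation}\label{count}
R_{h,n}=O(L^n),\qquad R_{c,n}=O(L^{n+1}).
\end{equation}

We need only the highest power in $R_c$, which follows from one-loop evolution.
The electron and photon in the operator have opposite helicities. In the
abelian limit, the two-particle kernel of~\cite{BFLK,BMR} for such a pair at
light-ray positions $s_1,s_2$ reads
\[
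\frac{d\,[\psi(s_1)F(s_2)]}{d\ln\mu^2}\supset
-4\bar a\int_0^1\!d\eta\int_{\bar\eta}^1\!d\eta'\,\bar\eta'\,
\psi(\bar\eta s_1+\eta s_2)\,F(\eta's_1+\bar\eta's_2).
\]
The field $eF$ has no wave-function renormalization. By~(\ref{CRG}), the
anomalous dimension of an electron field with fraction $z$ differs by
$-2\bar a\ln z$ from that of the normalizing field $\xi_n$. The mixing with the
mass is read off from~(\ref{hphi}). After a Fourier transform we have
\begin{align}
\frac{d\phi}{d\ln\mu^2}&=2\bar a\,\Gamma\phi
+\frac{\bar a\,\bar m}{a\,m}\,\bar z^2,\qquad
\Gamma\phi(z)=-\phi(z)\ln z-\int_0^1\!dy\,V(z,y)\,\phi(y),\label{phiRG}\\
V(z,y)&=\frac1y\Big[\bar z^2-\theta(\bar y-z)\Big(1-\frac z{\bar y}\Big)^2\Big].
\nonumber
\end{align}
The kernel $V$ vanishes as $z\to0$, in agreement with the multiplicative
evolution of the soft term.

Rescaling the integration variable in the second term of $V$ gives
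\begin{equation}\label{Vint}
\int_0^1\frac{dz}{z}\,V(z,y)=-\frac{\ln\bar y}{y},\qquad
\int_0^1dy\,V(z,y)\,\bar y^2=-\bar z^2\ln\bar z .
\end{equation}
So $\Gamma$ multiplies by $\ln(\bar z/z)$ when it acts to the right on
$\bar z^2$, and also when it acts to the left on $1/z$. The moments
$f_j=\int_0^1\frac{dz}z\,[\Gamma^j\bar z^2-(-\ln z)^j]$ with $j\le2$ are
therefore obtained by replacing $\Gamma$ with $\ln(\bar z/z)$:
\[
f_0=-\tfrac32,\qquad f_1=-\tfrac12-\zeta_2,\qquad f_2=-3\zeta_2 .
\]

Solving~(\ref{phiRG}) gives, to leading logarithmic accuracy,
\[
R_c=\int_0^L\!dT\,\omega(T)\Big[f_0+f_1\tau+\tfrac12f_2\tau^2+\dots\Big],
\]
with $\omega=\bar a(L)\bar a(T)\bar m(T)/(a^2m)$ and
$\tau=2\int_T^L\bar a(t)\,dt$. Let $b=4/3$ be the first coefficient of the beta
function. We keep it as a symbol, so that each electron loop carries one power
of $b$. Then
\begin{align*}
\omega&=1+a\big[b(L+T)-3T\big]\\
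&\quad+a^2\big[b^2(L^2+LT+T^2)-3bT(L+T)+\tfrac32(3-b)T^2\big]+\dots,\\
\tau&=2a(L-T)+a^2b(L^2-T^2)+\dots
\end{align*}
Integration over $T$ reproduces the term $-3L/2$ of~(\ref{R0}) and gives
\begin{align}
R_{c,1}&=\big(\tfrac74-\zeta_2-\tfrac94b\big)L^2+O(L),\label{Rc1}\\
R_{c,2}&=\big[-\tfrac74-\zeta_2+\big(\tfrac72-2\zeta_2\big)b
-\tfrac{11}4b^2\big]L^3+O(L^2).\label{Rc2}
\end{align}

\subsection{The four leading logarithms to all orders}

By~(\ref{count}), the four highest powers of $L$ in $R_n$ come from $R_s$ alone
when $n\ge3$. For $n=2$ we must add~(\ref{Rc2}).

Besides~(\ref{consts}), the evaluation of $R_s$ needs the two-loop vacuum
polarization~\cite{KS}, mass anomalous dimension~\cite{Tarrach} and massless
form factor~\cite{BNP}:
\begin{align*}
\frac{d\bar a}{dt}&=b\bar a^2+3b\bar a^3+O(\bar a^4),
&\bar a(0)&=a+O(a^3),\\
\frac{d\ln\bar m}{dt}&=-3\bar a-\tfrac12(3-5b)\bar a^2+O(\bar a^3),
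&\bar m(0)&=m\,[1-4a+O(a^2)],\\
\frac1{D(t)}&=1-ab\big(t-\tfrac53\big)-3a^2bt+\dots,
&G&=2\bar a-\tfrac{19}3b\,\bar a^2+O(\bar a^3).
\end{align*}

Assign the rank $2p-j$ to a term of order $a^p$ and total degree $j$ in
$u,v,T$. Ranks are non-negative and add under multiplication. A term of rank
$k$ in $W$ contributes $a^nL^{2n+2-k}$ to $R_s$, because
\begin{equation}\label{simplex}
\int_0^L\!du\int_0^{L-u}\!dv\;u^iv^jT^l
=\frac{i!\,j!\,l!}{(i+j+l+2)!}\,L^{i+j+l+2}.
\end{equation}
All terms omitted above, as well as $H-1$, enter with rank at least four. An
exponentially falling function of $T$ counts as degree $-1$. Thus $a\hat\sigma$
has rank three and may be replaced by $a\kappa$ times a unit weight at $T=0$.
Its two-loop analogue has rank five.

Through rank three, and to all orders in $a$, we obtain
\begin{equation}\label{master}
\boxed{\;R_s=\frac12\int_0^L\!du\int_0^{L-u}\!dv\;
e^{\,aw_1+a^2w_2+a^3w_3+a^4w_4}
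+\frac{a\kappa}{2}\int_0^L\!du\;e^{2au(L-u)}\;}
\end{equation}
where, with $L_u=L-u$, $L_v=L-v$ and
$J_j=\int_0^udu'\int_0^vdv'\,(L-u'-v')^j$,
\begin{align*}
w_1&=2uv+b\big(L+T-\tfrac{10}3\big)-3T-4\zeta_2,\\
w_2&=b\,uv\big(L+T-\tfrac{19}3\big)+\tfrac12b^2(L_u^2+L_v^2)-\tfrac32bT^2\\
&\quad+\big(3b-\tfrac53b^2\big)(L+T)
+\big[b\big(\tfrac{13}2-4\zeta_2\big)-\tfrac32\big]T,\\
w_3&=2b^2J_2+\big(6b-\tfrac{38}3b^2\big)J_1+\tfrac13b^3(L_u^3+L_v^3)-b^2T^3,\\
w_4&=2b^3J_3 .
\end{align*}
Equations~(\ref{master}) and~(\ref{Rc2}) are our main result. Every coefficient
follows from them by~(\ref{simplex}).

At two loops, $R_{s,1}$ contains $-(\zeta_2+\frac56b)L^2$. Together
with~(\ref{Rc1}) this gives
\begin{equation}\label{R1}
R_1=\frac{L^4}{24}+\Big(\frac b3-\frac14\Big)L^3
+\Big(\frac74-2\zeta_2-\frac{37}{12}b\Big)L^2+O(L).
\end{equation}
At three loops the first integrand is $w_2+w_1^2/2$. The coefficient of $L^3$
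in $R_{s,2}$ is
$\frac\kappa6+\zeta_2-\frac18+(\frac{19}8-\frac53\zeta_2)b-\frac53b^2$.
Adding~(\ref{Rc2}), we find
\begin{align}\label{R2}
R_2={}&\frac{L^6}{180}+\frac{3b-1}{40}L^5
+\Big(\frac3{16}-\frac{\zeta_2}6-\frac{17}{24}b+\frac{17}{48}b^2\Big)L^4\nonumber\\
&+\Big[-\frac{15}8+\frac23\zeta_2+\frac43\zeta_3
+\Big(\frac{47}8-\frac{11}3\zeta_2\Big)b-\frac{53}{12}b^2\Big]L^3+O(L^2).
\end{align}
For $b=4/3$ this is~(\ref{head}).

For general $n$, write $R_n=\sum_k r_{n,k}\,L^{2n+2-k}/(2n+2-k)!$. Put
$d_j=2^{j-1}j!$ for $j\ge0$ and $d_j=0$ otherwise. Then, for $n\ge1$,
\begin{equation}\label{tow01}
r_{n,0}=d_n,\qquad r_{n,1}=\big[b(n+1)^2-3\big]d_{n-1}.
\end{equation}
The next two coefficients are equally short without electron loops. For $b=0$
and $n\ge2$,
\begin{align*}
r_{n,2}&=-4\zeta_2\,d_{n-1}+9\,d_{n-2},\\
r_{n,3}&=\kappa\,d_{n-1}+\big(12\zeta_2-\tfrac32\big)d_{n-2}-27\,d_{n-3}
-\big(\tfrac{21}2+6\zeta_2\big)\delta_{n2}.
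\end{align*}

\subsection{Checks and comparison with known results}

\paragraph{Leading logarithms.} The coefficients $r_{n,0}$ sum to
$\frac14L^2\,{}_2F_2(1,1;\frac32,2;aL^2/2)$. This is the abelian limit of the
result of~\cite{LP}.

\paragraph{Spectral function.} The cancellation of poles in~(\ref{sig1}) at
each $T$, and the coefficient $-3T$, were both predicted in
Section~\ref{s:soft}. The constant $\sigma_1$ can also be calculated in the
massless theory. Setting $r=0$ in the integrand of~(\ref{I}) gives
\[
I=2c_\ep B_0^2\,\frac{1+\ep}{1-2\ep}
=\frac2{\ep^2}+\frac6\ep+12-5\zeta_2+O(\ep).
\]
The virtual graphs are now scaleless. Adding $C^{(1)}$ and the mass counterterm
$-3/\ep$ gives $4-4\zeta_2$, in agreement with~(\ref{consts}).

\paragraph{Collinear kernel.} For massless electrons, the relative
two-photon-exchange correction to the $\pi^0\to e^+e^-\gamma$ rate is
$-\frac\alpha\pi\ln x_+\ln x_-$, up to terms which stay finite as
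$x_+\to0$~\cite{Tupper,Husek}. Here $x_\pm=2k\cdot p_{e^\pm}/M^2$ and $k$ is
the photon momentum. In that collinear limit $x_-=\bar z$. The amplitude is
thus corrected by $2a\ln\bar z\,\ln(1/x_+)$, as required by~(\ref{phiRG})
and~(\ref{Vint}).

\paragraph{Two-loop electron loop.} Appendix D of~\cite{Fael} gives the form
factor of $G\tilde G$ as a series in $\alpha_s/\pi$. For $\mu=m$ and large $Q$,
its one-loop term starts with $L^2/2$. Its two-loop term with a massive fermion
loop is $\frac29L^3-\frac{19}{18}L^2+O(L)$, which in our normalization is
$b(\frac13L^3-\frac{19}{12}L^2)$.

To compare, we must hold $\chi^r$ fixed at $\mu=m$ instead of at the hard
scale. This adds
$\frac32\int_0^Ldt\,\bar a^2/a^2=\frac32L+\frac32abL^2+\dots$ to $R_h$. Since
$-\frac{37}{12}+\frac32=-\frac{19}{12}$, both coefficients agree
with~(\ref{R1}). This tests the soft, collinear and hard terms together.

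\subsection{The branching ratio beyond first order}

This subsection is a numerical estimate, since the three-loop terms below $L^3$
remain unknown. For very soft photons the emission is eikonal~\cite{YFS}, and
\begin{equation}\label{rate}
1+\delta^{\rm soft}(x_{\rm cut})=(1-x_{\rm cut})^\beta\,
(1+\delta_1+\delta_2+\dots)\,\Big|\frac R{R_0}\Big|^2 .
\end{equation}
The factors in front of $|R/R_0|^2$ are the known soft and virtual corrections
to the vector current~\cite{BNB}. With $L_r=\ln(M^2/m^2)=11.153$ they are
\begin{align*}
\beta&=\tfrac{2\alpha}\pi(L_r-1)=4.717\%,\qquad
\delta_1=\tfrac\alpha\pi\big(\tfrac32L_r-2+2\zeta_2\big)=4.186\%,\\
\delta_2&=\big(\tfrac\alpha\pi\big)^2\Big[\big(\tfrac98-2\zeta_2\big)L_r^2
+\big(-\tfrac{45}{16}+\tfrac{11}2\zeta_2+3\zeta_3\big)L_r\\
&\qquad\qquad-\tfrac1{18}L_r^3+\tfrac{19}{36}L_r^2
+\big(\tfrac23\zeta_2-\tfrac{265}{108}\big)L_r+O(1)\Big]\approx-0.10\%.
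\end{align*}
The last line is the contribution of the virtual electron loop.

For $\chi^r(770\,{\rm MeV})=2.5$ and $L=L_r-i\pi$ we have $R_0=9.97-17.52i$.
The first-order result is
$\delta^{\rm soft}=\beta\ln(1-x_{\rm cut})+8.255\%$~\cite{VN,Husek}. It implies
$2a\,{\rm Re}(R_1/R_0)=4.07\%$. The four terms of~(\ref{head}) give, in order,
\[
2a^2\,{\rm Re}\,\frac{R_2}{R_0}\approx(0.037+0.050-0.024-0.037)\%=0.026\%.
\]
These terms do not decrease, so we take $0.05\%$ as the likely size of the
missing ones.

The other second-order terms are $\delta_2$, the product
$\delta_1\times4.07\%=0.17\%$, and $a^2|R_1/R_0|^2\approx0.05\%$. In the last
one we estimated the small contribution of the imaginary part from~(\ref{R1}).
The second-order terms add up to about $0.15\%$, and
\[
1+\delta^{\rm soft}(0.95)\approx0.8682\times1.0840\approx1-5.9\%.
\]
Relative to first order, exponentiation adds $0.95\%$, its product with the
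first-order constant adds $-1.09\%$, and the second-order terms add $0.13\%$.
These shifts happen to cancel at this cut. The remainder beyond the soft limit,
$-0.18\%$~\cite{Husek}, is known only at first order. Including it gives
$\delta(0.95)\approx-6.1\%$.

In summary, the $\piee$ amplitude obeys the factorization
formula~(\ref{fact}). Its four leading mass logarithms at every order beyond
two loops follow from~(\ref{master}) and~(\ref{Rc2}). They support the value of
$\delta(0.95)$ now in use. We have not determined the lower three-loop
logarithms, the two-loop counterterm of~\cite{VN}, or the second-order
bremsstrahlung beyond the soft limit.

\section{List of references}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
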